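# Minimax uniform estimation and confidence bands for regimen-response curves with the highly adaptive lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regimen-response curve gives the mean outcome under a treatment rule within strata of $r$ baseline covariates. We show that a highly adaptive lasso estimates this curve, uniformly over rules and strata, at the rate $n^{-s/(2s+1)}(\log n)^{(rs+r-1)/(2s+1)}$ under mixed smoothness $s$. This rate is minimax, including the logarithm. After slight undersmoothing, the estimator is asymptotically normal at every point, and a multiplier bootstrap gives asymptotically exact bands for the unsmoothed curve. The estimator either uses sparse-grid knots, or uses all knots and penalizes the sparse-grid ones less by a logarithmic factor. The main tool is a maximum-norm bound on inverse Gram matrices, valid for every covariate density that is bounded below and has bounded sectional variation. We also give two counterexamples. The usual zero-order highly adaptive lasso is not uniformly consistent, and sparse-grid least squares can lose a power of $n$ when the density is only bounded above and below.

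## 1. Introduction

Dynamic marginal structural models describe how the mean outcome varies over a class of treatment rules (Orellana, Rotnitzky and Robins, 2010). Ertefaie, Duttweiler, Johnson and van der Laan (2023) replaced the parametric model by a nonparametric regimen-response curve $\Psi_0(\theta,v)$, indexed by a rule $\theta$ and a stratum $v\in[0,1]^r$. They fit it by the highly adaptive lasso (HAL) of Benkeser and van der Laan (2016). The $L^2$ rate of HAL depends on the dimension only through logarithms (Bibaut and van der Laan, 2019; Fang, Guntuboyina and Sen, 2021).

Treatment decisions, however, depend on the value of the curve at a given $v$. For this purpose Ertefaie et al. smooth the fit with a kernel, and the dimension returns. With $J>r$ derivatives, their pointwise rate is at best $n^{-J/(2J+r)}$. Their simultaneous bands cover a smoothed curve.

Whether HAL itself supports pointwise and uniform inference is the question studied by van der Laan (2023). For splines of degree $k\ge1$, he states asymptotic normality and the uniform rate $n^{-(k+1)/(2k+3)}$, up to logarithms. Rodriguez et al. (2026) build on this theory for causal target functions. The argument assumes that the fit nearly solves the score equations of an independent working model. It also needs the projection onto that model to be uniformly accurate. As we explain below, the stated rate cannot hold uniformly over a variation ball, and the accuracy of such projections can depend on the covariate density.

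Uniform accuracy of projections is known for splines and wavelets on a single grid (Huang, 2003; Chen and Christensen, 2015). It enters as a condition in the general series theory of Belloni et al. (2015) and Semenova and Chernozhukov (2021). Single grids suffer from the curse of dimensionality. Sparse grids largely avoid it (Bungartz and Griebel, 2004), and related estimators have been studied in white noise and under a uniform design (Neumann, 2000; Lippert, Potts and Ullrich, 2021). We know of no uniform stability theorem for sparse-grid projections under an unknown density with dependent covariates. We prove one and derive the following results.

- The inverse Gram matrix of **every** finite set of orthonormal tensor splines is bounded in maximum norm, provided the density is bounded below and has bounded sectional variation (Theorem 4.1).
- A HAL with two penalty levels attains the exact minimax uniform rate and gives honest bands for $\Psi_0$ (Theorems 4.2 and 4.3). It keeps the usual HAL rate in empirical norm on the whole variation ball (Theorem 4.4).
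- The stratum-specific optimal rule can be estimated uniformly in $v$, with an exponent that does not depend on $r$ (Theorem 4.5).
- Neither the second penalty level nor the condition on the density can simply be dropped (Theorem 4.6). The first example contradicts the uniform consistency theorem of van der Laan and Bibaut (2017).

None of our assumptions concerns the basis functions selected by the lasso.

## 2. Preliminaries

### 2.1 Notation and formulation

We observe $n$ independent copies of $(W,A,\Delta,\Delta Y)\sim P_0$. Here $A\in\{0,1\}$ is the treatment, $Y\in\{0,1\}$ indicates survival past a fixed time, and $\Delta$ indicates that $Y$ is observed. The covariates $W$ contain subvectors $S\in\mathbb R^q$ and $V\in[0,1]^r$. The rules are $d^\theta=I(S^\top\theta>0)$, with $\theta$ in a subset $\Theta$ of the unit sphere. Put
$$G_a(W)=P_0(A=a,\Delta=1\mid W),\qquad Q_a(W)=E(Y\mid A=a,\Delta=1,W).$$
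Under consistency, coarsening at random and positivity, the regimen-response curve is $\Psi_0(\theta,v)=E\{Q_{d^\theta}(W)\mid V=v\}$. It is the regression on $V$ of
$$Z^\theta=Q_{d^\theta}+\frac{\Delta I(A=d^\theta)}{G_{d^\theta}}(Y-Q_{d^\theta}).$$
Write $\varepsilon^\theta=Z^\theta-\Psi_0(\theta,V)$. Let $\hat Z^\theta$ be the version of $Z^\theta$ with $Q_a,G_a$ estimated by cross-fitting over a fixed number of folds of about equal size.

Throughout, $L=\log n$ and $P_n$ is the empirical mean. The symbol $\|\cdot\|_\infty$ denotes the maximum norm of a vector, the largest absolute row sum of a matrix, or the supremum norm of a function over all its arguments. Constants, including those in $\lesssim$, depend only on $r,q$, the number of folds and the parameters $k,s,M,\gamma,\eta,\alpha$ introduced below. "With high probability" means with probability tending to one, uniformly over the model. Function classes are assumed pointwise measurable.

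### 2.2 Highly adaptive lasso

Fix a degree $k\ge0$. The univariate basis functions are the monomials $1,\dots,x^k$ and the truncated powers $(x-t)_+^k$, $0<t<1$, where $(x-t)_+^0=I(x\ge t)$. Monomials have *level* 0. A truncated power has level $\min\{j:2^jt\in\mathbb Z\}$, which may be infinite.

Let $\phi_u$, $u\in\mathcal U$, be the $r$-fold tensor products of these functions, and let $|u|$ be the sum of the $r$ levels. The norm $\|f\|_{(k)}$ is the infimum of the total variations of the signed measures $\beta$ for which
$$f=f_\beta:=\int\phi_u\,d\beta(u).$$
For $k=0$ this is the sectional variation norm.

### 2.3 Sparse grids and mixed smoothness

Orthonormalize the univariate functions of finite level in $L^2[0,1]$, level by level and from left to right. This gives the complete orthonormal spline system of Ciesielski and Domsta (1972). For $k=0$ it is the Haar system. A member of level $j$ with knot $t_\nu$ satisfies (Ciesielski, 1975)
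$$|\psi_\nu(x)|\le C2^{j/2}\exp(-c2^j|x-t_\nu|).\tag{1}$$
At level 0 we set $t_\nu=0$.

For $\nu=(\nu_1,\dots,\nu_r)$, let $\psi_\nu$ be the tensor product and $|\nu|$ the sum of its levels. By (1),
$$\sum_{|\nu|=m}|\psi_\nu(v)|\lesssim(m+1)^{r-1}2^{m/2},\qquad \|\psi_\nu\|_\infty\lesssim2^{|\nu|/2},\qquad\|\psi_\nu\|_{L^1}\lesssim2^{-|\nu|/2}.\tag{2}$$
The sparse-grid space of level $\ell$ is
$$\mathcal S_\ell=\operatorname{span}\{\phi_u:|u|\le\ell\}=\operatorname{span}\{\psi_\nu:|\nu|\le\ell\}.$$
Its dimension has order $N=2^\ell\ell^{r-1}$. We write $\psi=(\psi_\nu)_{|\nu|\le\ell}$, $\Sigma=P_0\psi\psi^\top$ and $\Sigma_n=P_n\psi\psi^\top$. The Lebesgue projection onto $\mathcal S_\ell$ is denoted by $\Pi$.

The mixed Hölder–Zygmund ball is
$$\mathcal H^s(M)=\Big\{\sum_\nu b_\nu\psi_\nu:\ |b_\nu|\le M2^{-|\nu|(s+1/2)}\Big\}.$$
For an integer $s\le k+1$, repeated integration by parts shows that any function with continuous mixed derivatives of order up to $s$ in each coordinate belongs to such a ball.

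## 3. Regimen-response curves with a two-level highly adaptive lasso

### 3.1 The challenge

Let $e^\theta=\Psi_0(\theta,\cdot)-\Pi\Psi_0(\theta,\cdot)$. The population least squares coefficients on $\mathcal S_\ell$ differ from those of $\Pi\Psi_0$ by $\Sigma^{-1}P_0\psi e^\theta$. Eigenvalue bounds control only the Euclidean norm of this vector. They allow a pointwise bias $\sqrt N$ times the approximation error.

On a single grid this loss is avoided because the Gram matrix is banded. On a sparse grid there is no such structure, since every thin horizontal cell meets every thin vertical cell.

### 3.2 The intuition

A density of bounded sectional variation is a signed mixture of products of step functions. In one coordinate, multiplication by a step function is nearly diagonal in the spline basis. It couples only the few functions of each level that lie near the step.

We remove these couplings one coordinate at a time with the resolvent identity. Each removal leaves a term that is square summable in that coordinate. Eventually an eigenvalue bound suffices. The scheme is modeled on the cluster expansions of many-body scattering theory (Weinberg, 1964).

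### 3.3 The estimator

Let $\mathcal U_n\subset\mathcal U$ contain the sparse grid $\{u:|u|\le\ell\}$. It may depend on the data, and it may be all of $\mathcal U$. Define $\Psi_n(\theta,\cdot)=f_{\beta_n}$, where $\beta_n$ minimizes
$$\tfrac12P_n(\hat Z^\theta-f_\beta)^2+\lambda_1\|\beta\|_{\rm in}+\lambda_2\|\beta\|_{\rm out}\tag{3}$$
over signed measures on $\mathcal U_n$. The two norms are the total variations of $\beta$ on and off the sparse grid. If $\mathcal U_n$ is the sparse grid, (3) is an ordinary HAL. If also $\lambda_1=0$, it is sieve least squares.

For inference, define
$$K_v=\psi(v)^\top\Sigma^{-1}\psi(V),\qquad\hat K_v=\psi(v)^\top\Sigma_n^{-1}\psi(V),\qquad\hat\varepsilon^\theta=\hat Z^\theta-\Psi_n(\theta,V),$$
$$\sigma^2(\theta,v)=P_0(K_v\varepsilon^\theta)^2,\qquad\sigma_n^2(\theta,v)=P_n(\hat K_v\hat\varepsilon^\theta)^2.$$
Attach an independent standard normal multiplier $\xi$ to each observation. Let $c_n$ be the $(1-\alpha)$ quantile, given the data, of
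$$\sup_{\theta,v}\big|\sqrt nP_n\xi\hat K_v\hat\varepsilon^\theta\big|/\sigma_n(\theta,v).$$
The band is $\Psi_n\pm c_n\sigma_n/\sqrt n$.

### 3.4 Undersmoothing criteria

Let $a_n$ be the nuisance rate in Assumption 2 below, and put $\tau_n=2^{-\ell(k+1/2)}n^{-1/2}$. For some fixed $\eta>0$, we require
$$n^\eta\le2^\ell\le n^{1/2-\eta},\tag{4}$$
$$2^{\ell/2}a_n^2\le n^{-1/2-\eta},\qquad0\le\lambda_1\le\tau_nL^{-r},\qquad\lambda_2\ge\tau_nL^{2r}.\tag{5}$$
The level $\ell$ is deterministic. The penalties are common to all $\theta$ and may be chosen from the data within these ranges. At the endpoints they differ only by the factor $L^{3r}$.

## 4. Theoretical results

Fix $M\ge1$ and $0<\gamma\le1/4$.

**Assumption 1** (Design). $V$ has a density $p$ with $p\ge\gamma$ and $\|p\|_{(0)}\le M$.

This is the regularity usually required of nuisance functions in the HAL literature. The density may be discontinuous, and it is never estimated.

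**Assumption 2** (Nuisance functions). For $a=0,1$, we have $G_a\ge\gamma$. The estimates of $Q_a$ and $G_a$ take values in $[0,1]$ and $[\gamma,1]$. With high probability their $L^2(P_0)$ errors are at most $a_n$, where $L/n\le a_n^2\le1$.

**Assumption 3** (Curve). For some $s\in(1/2,k+1]$ and all $\theta$, we have $\Psi_0(\theta,\cdot)\in\mathcal H^s(M)$ and $\operatorname{Var}(Z^\theta\mid V)\ge\gamma$.

Our proofs also cover ordinary regression with a bounded response, and inverse probability weighting with known $G_a$. In both cases $\hat Z^\theta=Z^\theta$ and one takes $a_n^2=L/n$.

**Theorem 4.1** (Stability). *Under Assumption 1, the infinite matrix $H=(\int\psi_\nu\psi_{\nu'}p)_{\nu,\nu'}$ satisfies*
$$\|H\|_\infty\le C,\qquad\sup_\Lambda\|H_\Lambda^{-1}\|_\infty\le C.$$
*The supremum is over all finite principal submatrices $H_\Lambda$, and $C$ depends only on $r,k,M,\gamma$.*

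No structure is required of $\Lambda$. Taking the sparse grid gives $\|\Sigma^{-1}\|_\infty\le C$, which removes the loss described in Section 3.1.

**Theorem 4.2** (Uniform rate). *Suppose that Assumptions 1–3, (4) and (5) hold, and that $2^{\ell(2s+1)}\ge nL^{r-2}$.*

*(a) With high probability, $\Psi_n(\theta,\cdot)$ is unique and lies in $\mathcal S_\ell$ for every $\theta$, and*
$$\sup_{\theta,v}\big|\Psi_n(\theta,v)-\Psi_0(\theta,v)-P_nK_v\varepsilon^\theta\big|\lesssim\ell^{r-1}2^{-s\ell}+L^{-1}\sqrt{N/n},\tag{6}$$
$$\|\Psi_n-\Psi_0\|_\infty\lesssim\sqrt{NL/n}.\tag{7}$$
*For the smallest such $\ell$, the right side of (7) has order*
$$\delta_n=n^{-s/(2s+1)}(\log n)^{(rs+r-1)/(2s+1)}.$$

*(b) There is $c>0$ such that, for large $n$, every estimator has uniform error at least $c\delta_n$ with probability at least $c$ under some law in the model. This holds even if $p$ and $G_a$ are known.*

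Suppose that $Q_a$ and $G_a$ have bounded sectional variation and $W$ has a bounded density on a cube. Zero-order HAL then gives $a_n=n^{-1/3}$ up to logarithms (Bibaut and van der Laan, 2019). The first condition in (5) therefore holds for every $s>1$, whatever the dimensions of $V$ and $W$. For example, $k=1$ and $s=2$ give the uniform rate $n^{-2/5}$ up to logarithms.

**Remark 1** (Variation balls). For $k\ge1$, Lemma A.1(b) shows that $\{\|f\|_{(k)}\le M\}\subset\mathcal H^k(CM)$. By Lemma A.1(a), the variation ball contains $c2^{-|\nu|(k+1/2)}\psi_\nu$. This function has $L^2$ norm of order $2^{-|\nu|(k+1/2)}$ and supremum norm of order $2^{-|\nu|k}$. A two-point argument and Theorem 4.2 show that the minimax uniform regression rate over the ball is $n^{-k/(2k+1)}$, up to logarithms. The faster rate $n^{-(k+1)/(2k+3)}$ corresponds to $s=k+1$.

**Remark 2** (Other fits). The proof of (6) and (7) uses the lasso only through the bound $|P_n\phi_u(\hat Z^\theta-f)|\le\lambda_1$ on the sparse grid. Both conclusions therefore hold for the empirical least squares projection onto $\mathcal S_\ell$ of any fit $f$ that satisfies this bound. This includes an undersmoothed HAL with all knots and a single penalty.

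**Theorem 4.3** (Inference). *Under the conditions of Theorem 4.2, suppose also that $2^{\ell(2s+1)}/(nL^r)\to\infty$. Then $\sigma^2(\theta,v)\asymp N$ uniformly. At every $(\theta,v)$, including boundary points,*
$$\sqrt n\,\{\Psi_n(\theta,v)-\Psi_0(\theta,v)\}/\sigma_n(\theta,v)\Rightarrow\mathcal N(0,1).$$
*Moreover, uniformly over the model,*
$$P_0\big\{|\Psi_n-\Psi_0|\le c_n\sigma_n/\sqrt n\ \text{ on }\Theta\times[0,1]^r\big\}\to1-\alpha,$$
*and the width of the band is $\lesssim\sqrt{NL/n}$ with high probability.*

The level can be chosen so that the width is $o(\delta_n\sqrt{\log n})$. The next result explains the role of the knots off the sparse grid, which smooth curves do not use.

**Theorem 4.4** (Rough curves). *Suppose that Assumptions 1 and 2, (4) and (5) hold, and that $\mathcal U_n=\mathcal U$. For any fixed $\theta$ with $\|\Psi_0(\theta,\cdot)\|_{(k)}\le M$, with high probability,*
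$$P_n\{\Psi_n(\theta,V)-\Psi_0(\theta,V)\}^2\lesssim NL/n+\lambda_2.$$

Tune $\ell$ for $s=k+1$ and take $\lambda_2=\tau_nL^{2r}$. The bound is then the usual squared HAL rate $n^{-(2k+2)/(2k+3)}$, up to logarithms. Thus one estimator has both the bands of Theorem 4.3 and the spatial adaptivity of HAL.

**Assumption 4** (Optimal rule). For all $\theta,\theta',v$ and some $\theta_0(v)\in\Theta$:

- (a) $P_0(d^\theta\ne d^{\theta'}\mid V)\le M|\theta-\theta'|$;
- (b) $\Psi_0(\theta,\cdot)-\Psi_0(\theta',\cdot)\in\mathcal H^s(M|\theta-\theta'|)$;
- (c) $\Psi_0(\theta_0(v),v)-\Psi_0(\theta,v)\ge\gamma|\theta-\theta_0(v)|^2$.

**Theorem 4.5** (Optimal rule). *Suppose that Assumptions 1–4 and (4) hold. Let $\mathcal U_n$ be the sparse grid, let $\lambda_1=0$, and let $\theta_n(v)$ maximize $\Psi_n(\cdot,v)$. With high probability,*
$$\sup_v|\theta_n(v)-\theta_0(v)|\lesssim L^r\big\{2^{-s\ell}+(2^\ell/n)^{1/3}+2^{\ell/2}a_n\big\}.$$

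Up to logarithms, the best $\ell$ gives $n^{-s/(3s+1)}$ with known $G_a$, and $n^{-2s/(6s+3)}$ with zero-order HAL nuisance estimates. For comparison, the pointwise bound of Ertefaie et al. under isotropic smoothness $J$ is at best $n^{-(4J-r)/(12J+6r)}$.

**Theorem 4.6** (Counterexamples). *Consider ordinary regression with $k=0$ and regression function $f_0(v)=v_1$.*

*(a) Let $r\ge2$ and $n\ge2$. Let $V$ be uniform, and let the error be uniform on $[-1,1]$ and independent of $V$. Let $f_n$ minimize the squared error over all $f_\beta$, with any penalty or constraint on $\|f_\beta\|_{(0)}$, possibly chosen from the data. Then*
$$P_0(\|f_n-f_0\|_\infty\ge1/4)\ge3/16.$$

*(b) Let $r=2$. For every $\ell\ge1$ there is a density $p$ with values in $[1/480,480]$ whose $L^2(p)$ projection $\Pi_p$ onto $\mathcal S_\ell$ satisfies*
$$|f_0-\Pi_pf_0|(x,1/2)\ge c\,2^{-0.97\ell}$$
*on a set of $x$ of measure at least $1/2$. Here $c>0$ is absolute.*

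Part (a) is incompatible with Theorem 1 of van der Laan and Bibaut (2017) as stated. In the same example, the estimator (3) converges uniformly at rate $n^{-1/3}$ up to logarithms.

In part (b), $\mathcal S_\ell$ approximates $f_0$ uniformly to within $2^{-\ell}$. When $2^\ell=n^{1/3}$ up to logarithms, the bias of the projection exceeds $\sqrt{NL/n}$ by a power of $n$. Upper and lower bounds on the density, which suffice on a single grid, therefore do not suffice on sparse grids.

## 5. Concluding remarks

### 5.1 A single penalty with all knots

The failure in Theorem 4.6(a) occurs near the boundary. We have not determined the uniform rate of that estimator on interior sets.

### 5.2 The role of the dimension

The exponent of $n$ is free of $r$ because smoothness is measured by mixed derivatives, as it is throughout the HAL literature. Our constants grow quickly with $r$, and our choice of $\ell$ uses $s$.

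### 5.3 Multi-stage regimens

The proofs of Theorems 4.2–4.4 use only that the pseudo-outcomes are bounded, have polynomial covering numbers in $\theta$, and are estimated with $L^2$ error $O(a_n)$ and conditional bias $O(a_n^2)$ in $L^1$. They apply to any multi-stage pseudo-outcome with these properties.

## Appendix A. Spline estimates

**Lemma A.1.** *Parts (a)–(c) concern univariate functions.*

*(a) A function $\psi_\nu$ of level $j$ is a combination of the $\phi_u$ of level at most $j$, with absolute coefficients summing to at most $C2^{j(k+1/2)}$.*

*(b) For every $u$, we have $\sum_{|\nu|=j}|\langle\phi_u,\psi_\nu\rangle|\le C2^{-j(k+1/2)}$.*

*(c) For every $t\in[0,1]$,*
$$\sum_{|\nu|=j}\ \sum_{|\nu'|=j',\,\nu'\ne\nu}\Big|\int_t^1\psi_\nu\psi_{\nu'}\Big|\le C2^{-|j-j'|/2}.$$

*(d) In $r$ dimensions, $|\psi(v)|^2\asymp N$ uniformly in $v$.*

*Proof.* (a) Up to factorials, the coefficients are the derivatives at zero and the jumps of the $k$th derivative. By Markov's inequality for polynomials, each is at most $C2^{jk}$ times the supremum of $|\psi_\nu|$ on the adjacent cells of length $2^{-j}$. By (1), these suprema sum to at most $C2^{j/2}$.

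(b) The case $j=0$ is immediate. For $j\ge1$, $\psi_\nu$ is orthogonal to polynomials of degree at most $k$. We may therefore use either $(x-t)_+^k$ or $(x-t)_+^k-(x-t)^k$. Choose the one that vanishes on the side of $t$ containing $t_\nu$. Then (1) bounds the inner product by $C2^{-j(k+1/2)}\exp(-c2^j|t-t_\nu|)$. Sum over $\nu$.

(c) Assume $j\le j'$. By orthogonality, we may integrate over either side of $t$. Choose the side away from $t_{\nu'}$. Since $\sum_{|\nu|=j}|\psi_\nu|\lesssim2^{j/2}$, the sum over $\nu$ is at most $C2^{(j-j')/2}\exp(-c2^{j'}|t-t_{\nu'}|)$. Sum over $\nu'$.

(d) The upper bound follows from (1). In one dimension, $\kappa_j(x)=\sum_{|\nu|\le j}\psi_\nu(x)^2$ is the supremum of $g(x)^2/\|g\|_{L^2}^2$ over splines of level $j$. Some B-spline is at least $1/(k+1)$ at $x$ and has squared norm at most $(k+1)2^{-j}$. Hence $\kappa_j\asymp2^j$.

For a large fixed integer $m_0$, it follows that $\kappa_{m_0(m+1)}-\kappa_{m_0m}\gtrsim2^{m_0m}$. Multiply these bounds over coordinates and sum over all $(m_1,\dots,m_r)$ with $\sum_i(m_i+1)=\lfloor\ell/m_0\rfloor$. For large $\ell$ there are of order $\ell^{r-1}$ such vectors. They index disjoint groups of basis functions, each contributing at least $c2^\ell$. For bounded $\ell$, the constant basis function gives the claim. ∎

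Parts (a) and (b) multiply over coordinates, giving the same bounds for each vector of levels. Put $\rho_u=\phi_u-\Pi\phi_u$. Summing (b) over total levels above $\ell$ and using (2) gives
$$\|\rho_u\|_{L^1}\lesssim\ell^{r-1}2^{-\ell(k+1)},\quad\|\rho_u\|_{L^2}\lesssim\ell^{r-1}2^{-\ell(k+1/2)},\quad\|\rho_u\|_\infty\lesssim\ell^r2^{-\ell k}.\tag{8}$$
For $k=0$, the last bound follows instead from $|\phi_u|\le1$ and $|\Pi\phi_u|\lesssim\ell^r$.

## Appendix B. Empirical process bounds

Call a class *simple* if its members are bounded by $n^C$ and its $L^2(Q)$ covering numbers at radius $\delta\in(0,1)$ are at most $(n/\delta)^C$ for every probability measure $Q$. Sums, products, absolute values, unions of $n^C$ classes, and multiplication by scalars in $[-n^C,n^C]$ preserve this property. We use two published results.

**(E1)** Suppose that a simple class has $|f|\le U$ and $P_0f^2\le\varsigma^2$, where $U,\varsigma\in[n^{-C},n^C]$. Then, with probability at least $1-1/n$,
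$$\sup_f|(P_n-P_0)f|\lesssim\varsigma\sqrt{L/n}+UL/n.$$
This combines Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014b) with Talagrand's inequality (Bousquet, 2002).

**(E2)** Suppose that a simple class has $P_0f=0$, $P_0f^2=1$ and $|f|\lesssim n^{1/4}$. Let $T_0$ be the supremum of the absolute value of the centered Gaussian process with the same covariance. Then:

- $\sup_xP(|T_0-x|\le\delta)\lesssim\delta\sqrt L$.
- The Kolmogorov distance between the laws of $\sup_f|\sqrt nP_nf|$ and $T_0$ tends to zero.
- The same holds in probability for the conditional law of $\sup_f|\sqrt nP_n\xi(f-P_nf)|$.

See Corollary 2.1 of Chernozhukov, Chetverikov and Kato (2014a) and Theorems 2.1–2.2 of their 2016 paper.

The classes we need are simple, for the following reasons.

- The rules form a VC class, and $\{\phi_u\}$ is a product of VC-subgraph classes.
- The class $\{\Pi\phi_u\}$ is simple because $\|\Pi f\|_\infty\lesssim\sqrt N\|f\|_{L^2}$.
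- The map $v\mapsto K_v$ is $n^C$-Lipschitz in supremum norm on each dyadic cube of side $2^{-\ell}$.
- Under Assumption 3, suppose that $\|d^\theta-d^{\theta'}\|_{L^2(P_0)}\le\delta$. The coefficients of the two curves then differ by at most $C\min(\delta,2^{-|\nu|(s+1/2)})$. By (2) and $s>1/2$, the curves differ uniformly by at most $C\sqrt\delta$, and so do $e^\theta$ and $e^{\theta'}$.

**Lemma B.1.** *Put $\zeta^\theta=\hat Z^\theta-Z^\theta$. Under Assumptions 1–3 and (4), with high probability and uniformly in $\theta$ and $u$,*
$$\|\Sigma_n^{-1}\|_\infty\lesssim1,\qquad\|\Sigma_n-\Sigma\|_\infty+\|\Sigma_n^{-1}-\Sigma^{-1}\|_\infty\lesssim n^{-\eta/2},\tag{9}$$
$$\|P_n\psi\varepsilon^\theta\|_\infty\lesssim\sqrt{L/n},\quad\|P_n\psi\zeta^\theta\|_\infty\lesssim2^{\ell/2}a_n^2,\quad\|P_n\psi e^\theta\|_\infty\lesssim2^{-\ell(s+1/2)}.\tag{10}$$
*If (5) also holds, then*
$$|P_n\rho_u(\varepsilon^\theta+\zeta^\theta)|\lesssim\tau_nL^r,\qquad P_n|\rho_u|\lesssim L^{r-1}2^{-\ell(k+1)}.\tag{11}$$
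*For a single $\theta$, all bounds except the one on $e^\theta$ hold without Assumption 3.*

*Proof.* Note that $\ell\asymp L$ and $p\le M$. By Cauchy–Schwarz and Lemma A.1(d), we have $\sum_{|\nu'|\le\ell}\|\psi_\nu\psi_{\nu'}\|_{L^2}\lesssim N$. Bernstein's inequality for each entry therefore gives
$$\|\Sigma_n-\Sigma\|_\infty\lesssim N\sqrt{L/n}+N^2L/n\lesssim n^{-\eta/2}.$$
Theorem 4.1 and a Neumann series give (9).

The bounds involving $\varepsilon^\theta$ and $|\rho_u|$ follow from (E1), (2), (4) and (8), since $E(\varepsilon^\theta\mid V)=0$.

For $\zeta^\theta$, condition on the training folds. Then $\|\zeta^\theta\|_{L^2(P_0)}\lesssim a_n$. On $\{d^\theta=a\}$,
$$E(\zeta^\theta\mid W)=(\hat Q_a-Q_a)(\hat G_a-G_a)/\hat G_a,$$
which has $L^1(P_0)$ norm $\lesssim a_n^2$. For a simple class of functions $g(V)$ bounded by $U$, applying (E1) on each fold gives
$$|P_ng\zeta^\theta|\lesssim U\big(a_n^2+a_n\sqrt{L/n}+L/n\big)\lesssim Ua_n^2.$$
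Take $g=\psi_\nu$ and $g=\rho_u$.

Finally, the coefficients of $e^\theta$ are at most $M2^{-\ell(s+1/2)}$. Since $\|H\|_\infty\le C$, we have $\|P_0\psi e^\theta\|_\infty\lesssim2^{-\ell(s+1/2)}$. By (2),
$$\|e^\theta\|_\infty\lesssim\ell^{r-1}2^{-s\ell}.\tag{12}$$
Thus (E1) bounds $\|(P_n-P_0)\psi e^\theta\|_\infty$ by $C\ell^{r-1}2^{-s\ell}\sqrt{L/n}$, which is of smaller order by (4). ∎

# Supplement: Proofs of the theorems

## S1. Proof of Theorem 4.1: Stability of the Gram matrix

### S1.1 Tensor representation

By Assumption 1, $p(v)=\int\prod_iI(v_i\ge t_i)\,d\mu(t)$ for a signed measure $\mu$ on $[0,1]^r$ of total variation at most $2M$. Hence
$$H=\int B_{t_1}\otimes\cdots\otimes B_{t_r}\,d\mu(t),\qquad B_t(\nu,\nu')=\int_t^1\psi_\nu\psi_{\nu'}.$$
Write $B_t=D_t+E_t$, where $D_t$ is the diagonal part. Its entries lie in $[0,1]$. By Lemma A.1(c), $B_t$ has bounded absolute row sums, and its block between levels $j$ and $j'$ has spectral norm at most $C2^{-|j-j'|/2}$. The first fact gives $\|H\|_\infty\le C$.

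Fix $\Lambda$. For $J\subset\{1,\dots,r\}$, obtain $H^J$ from $H_\Lambda$ by setting to zero all entries with $\nu_J\ne\nu'_J$. Equivalently, replace $B_{t_i}$ by $D_{t_i}$ for $i\in J$ and restrict to $\Lambda$. The matrix $H^J$ is a direct sum of principal submatrices of $H$. Its eigenvalues are therefore at least $\gamma$.

### S1.2 Mixed norms

For $I\subset\{1,\dots,r\}$, an *$I$-group* is a set of indices obtained by fixing the level of $\nu_i$ for $i\in I$ and fixing $\nu_i$ itself for $i\notin I$. Let $\|x\|_I$ be the largest Euclidean norm of $x$ on an $I$-group. Then
$$\|x\|_\emptyset=\|x\|_\infty,\qquad\|x\|_I\le\|x\|_{I\cup\{i\}}.$$
Vectors on $\Lambda$ are extended by zero. Restriction to $\Lambda$ increases none of these norms.

The matrices $B_t$ and $D_t$, acting on any one coordinate $i$, are bounded in every $\|\cdot\|_I$. If $i\notin I$, this follows from the row sums. If $i\in I$, it follows by summing the spectral norms of the blocks.

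Now let $E_t$ act on a coordinate $i\notin I$. On an $(I\cup\{i\})$-group with level $j$ in that coordinate, the Euclidean norm of the image of $x$ is at most
$$\sum_{|\nu_i|=j}\sum_{\nu_i'}|E_t(\nu_i,\nu_i')|\,\|x\|_I\le C\|x\|_I,$$
by Lemma A.1(c). For $i\notin I\cup J$, the difference $H^J-H^{J\cup\{i\}}$ is a restricted mixture of tensor products with $E_{t_i}$ in position $i$. Therefore
$$\|(H^J-H^{J\cup\{i\}})x\|_{I\cup\{i\}}\le C\|x\|_I.\tag{13}$$

For disjoint $I$ and $J$, let $\chi(I,J)$ be the operator norm of $(H^J)^{-1}$ in $\|\cdot\|_I$. We bound it by induction on $r-|I|-|J|$.

### S1.3 The case $I\cup J=\{1,\dots,r\}$

Fix $\nu_J$ and let $F$ be the corresponding diagonal block of $H^J$. The $I$-groups within it are indexed by level vectors $j\in\mathbb N^I$. The blocks satisfy $\|F_{jj'}\|\le C2^{-|j-j'|_1/2}$ in spectral norm.

We use the conjugation argument of Combes and Thomas (1973). Fix $j^0$, and let $\Omega$ multiply group $j$ by $e^{\omega|j-j^0|_1}$. For a small constant $\omega>0$, the Schur test gives
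$$\|\Omega F\Omega^{-1}-F\|\le C\sum_{m\in\mathbb Z^I}(e^{\omega|m|_1}-1)2^{-|m|_1/2}\le\gamma/2.$$
Thus $\|\Omega F^{-1}\Omega^{-1}\|\le2/\gamma$, and so $\|(F^{-1})_{jj^0}\|\le(2/\gamma)e^{-\omega|j-j^0|_1}$. Summing over $j^0$ gives $\chi(I,J)\le C$.

### S1.4 The induction step

Choose $i\notin I\cup J$, and put $I'=I\cup\{i\}$ and $J'=J\cup\{i\}$. The resolvent identity reads
$$(H^J)^{-1}=(H^{J'})^{-1}-(H^J)^{-1}(H^J-H^{J'})(H^{J'})^{-1}.$$
Bound the image under the last term in the stronger norm $\|\cdot\|_{I'}$ and apply (13). This gives
$$\chi(I,J)\le\chi(I,J')\{1+C\chi(I',J)\}.$$
Both terms on the right are bounded by the induction hypothesis. Hence $\|H_\Lambda^{-1}\|_\infty=\chi(\emptyset,\emptyset)\le C$. No constant depended on $\Lambda$. ∎

## S2. Proof of Theorem 4.2: The uniform rate

We work on the event of Lemma B.1 and suppress $\theta$. All bounds are uniform in $\theta$.

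### S2.1 The fit on the sparse grid

Let $\tilde\Psi=f_{\tilde\beta}=\psi^\top\tilde b$ minimize (3) over the sparse grid, and put $R=\hat Z-\tilde\Psi$. The optimality conditions are
$$|P_n\phi_uR|\le\lambda_1\quad(|u|\le\ell),\qquad P_n\tilde\Psi R=\lambda_1\|\tilde\beta\|_{\rm in}.\tag{14}$$
By Lemma A.1(a), the vector $z=P_n\psi R$ satisfies
$$|z_\nu|\lesssim\lambda_12^{|\nu|(k+1/2)}.\tag{15}$$
Write $\Pi\Psi_0=\psi^\top b$. Since $\hat Z=\psi^\top b+e+\varepsilon+\zeta$,
$$\tilde b-b=\Sigma_n^{-1}\{P_n\psi(\varepsilon+\zeta+e)-z\}.\tag{16}$$
Using (5), (9), (10) and (15), we obtain
$$\|\tilde b-b-\Sigma^{-1}P_n\psi\varepsilon\|_\infty\lesssim2^{-\ell(s+1/2)}+L^{-r}n^{-1/2}.$$
Multiply by $\sum_{|\nu|\le\ell}|\psi_\nu(v)|\lesssim\ell^{r-1}2^{\ell/2}$ and add (12). This proves (6) for $\tilde\Psi$.

By Lemma A.1(d), $|K_v|\lesssim N$ and $P_0K_v^2\asymp N$. Thus (E1) gives $\sup|P_nK_v\varepsilon|\lesssim\sqrt{NL/n}$ with high probability. The condition on $\ell$ gives $\ell^{r-1}2^{-s\ell}\lesssim\sqrt{NL/n}$. This proves (7) for $\tilde\Psi$.

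### S2.2 The remaining knots

We verify strict dual feasibility, as in Wainwright (2009). For every $u\in\mathcal U$,
$$P_n\phi_uR=\sum_{|\nu|\le\ell}\langle\phi_u,\psi_\nu\rangle z_\nu+P_n\rho_u(\varepsilon+\zeta)+P_n\rho_u(\Psi_0-\tilde\Psi).$$
By Lemma A.1(b) and (15), each level vector contributes at most $C\lambda_1$ to the sum. By (11) and (7) for $\tilde\Psi$,
$$|P_n\phi_uR|\lesssim\lambda_1L^r+\tau_nL^r+\tau_nL^{3r/2-1}.$$
This is at most $\lambda_2/2$ for large $n$. Expand the square in (3) and use (14). The objective at any $\beta$ exceeds its value at $\tilde\beta$ by at least
$$\tfrac12P_n(f_\beta-\tilde\Psi)^2+\tfrac12\lambda_2\|\beta\|_{\rm out}.$$
Every minimizer is therefore supported on the sparse grid. Since $\Sigma_n$ is invertible, $\Psi_n=\tilde\Psi$. This proves (a).

### S2.3 The lower bound

Take $2^{\ell(2s+1)}\asymp nL^{r-2}$. Let $V$ be uniform, let $A$ and $\Delta$ be fair coins independent of each other and of $(W,Y)$, and let $Y$ given $W$ be Bernoulli with mean $1/2+f(V)$. Then $\Psi_0(\theta,\cdot)=1/2+f$.

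Let $w$ range over the diagonal points $(x,\dots,x)$ of the cube with $x$ a multiple of $2^{-\ell/(4r)}$. Consider $f=0$ and
$$f_w=c_02^{-\ell(s+1)}\psi(w)^\top\psi.$$
For small $c_0$, (2) gives $1/2+f_w\in\mathcal H^s(1)$. By Lemma A.1(d), both $f_w(w)$ and $\|f_w\|_\infty$ have order $c_0\delta_n$. All these laws belong to the model for large $n$.

In one dimension, (1) gives
$$\sum_{|\nu|=j}|\psi_\nu(x)\psi_\nu(x')|\lesssim2^j\exp(-c2^j|x-x'|).$$
Let $w\ne w'$. Level vectors with sum below $\ell/2$ contribute at most $C\ell^r2^{\ell/2}$ to $|\psi(w)^\top\psi(w')|$. Every other level vector has an entry of at least $\ell/(2r)$, and contributes at most $C2^\ell\exp(-c2^{\ell/(4r)})$. Hence $\psi(w)^\top\psi(w')=o(N)$. The hypotheses are thus separated in supremum norm by a multiple of $c_0\delta_n$.

Their $n$-sample Kullback–Leibler divergences from $f=0$ are at most
$$Cn\|f_w\|_{L^2}^2\lesssim c_0^2n2^{-2\ell(s+1)}N\lesssim c_0^2L.$$
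The logarithm of their number is at least $cL$. For small $c_0$, Fano's lemma (Tsybakov, 2009, Theorem 2.5) proves (b). ∎

## S3. Proof of Theorem 4.3: Normality and bands

It suffices to argue along an arbitrary sequence of laws in the model. Assumption 3 and $P_0K_v^2\asymp N$ give $\sigma^2\asymp N$.

Put $f=K_v\varepsilon^\theta/\sigma$ and $\hat f=\hat K_v\hat\varepsilon^\theta/\sigma_n$. The functions $f$ form a simple class with mean zero, variance one and $|f|\lesssim\sqrt N\lesssim n^{1/4}$. Under the additional condition on $\ell$, (6) becomes
$$\sup_{\theta,v}\big|\sqrt n(\Psi_n-\Psi_0)/\sigma-\sqrt nP_nf\big|=o_P(L^{-1/2}).\tag{17}$$

The following bounds hold uniformly, with high probability. The spectral norm of a symmetric matrix is at most its row-sum norm, so (9) gives $P_n(\hat K_v-K_v)^2\lesssim Nn^{-\eta}$ and $P_nK_v^2\lesssim N$. By (E1), $P_n(\zeta^\theta)^2\lesssim a_n^2$. The residuals $\hat\varepsilon^\theta$ are bounded by (7). Hence
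$$\sigma^{-2}P_n(\hat K_v\hat\varepsilon^\theta-K_v\varepsilon^\theta)^2\lesssim n^{-\eta}+NL/n+Na_n^2\lesssim n^{-c}.$$
Also, $P_nf^2=1+O(n^{-c})$ by (E1). After decreasing $c$, it follows that
$$\sigma_n/\sigma=1+O(n^{-c}),\qquad P_n(\hat f-f)^2\lesssim n^{-c}.\tag{18}$$
Since $\sup|\sqrt nP_nf|\lesssim\sqrt L$, we may replace $\sigma$ by $\sigma_n$ in (17). Lindeberg's theorem now gives pointwise normality.

By Sauer's lemma, the rules produce at most $n^C$ distinct pseudo-outcome vectors, and hence at most $n^C$ distinct fits. Given the data, the class $\{\hat f-f\}$ thus has $L^2(P_n)$ covering numbers at most $(n/\delta)^C$. Dudley's entropy bound and (18) give
$$E_\xi\sup|\sqrt nP_n\xi(\hat f-f)|\lesssim n^{-c/2}\sqrt L.$$
Centering $f$ at $P_nf$ changes the multiplier supremum by $O_P(\sqrt{L/n})$.

The studentized supremum and its bootstrap version therefore differ by $o_P(L^{-1/2})$ from the two suprema in (E2). By the anti-concentration bound in (E2), both distribution functions are uniformly close to the continuous distribution function of $T_0$. The coverage statement follows. Dudley's bound also gives $c_n\lesssim\sqrt L$, which bounds the width. ∎

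## S4. Proof of Theorem 4.4: Curves of bounded variation

Let $g\in\mathcal S_\ell$ be the least squares fit to $\varepsilon+\zeta$, and put $R=\varepsilon+\zeta-g$. By (5), (9) and (10), the coefficients of $g$ are $\lesssim\sqrt{L/n}$. Hence
$$P_ng^2\lesssim NL/n,\qquad\|g\|_\infty\lesssim L^{r-1/2}\sqrt{2^\ell/n}.$$
On the sparse grid, $P_n\phi_uR=0$. Off it, (11) gives
$$|P_n\phi_uR|=|P_n\rho_uR|\lesssim\tau_n(L^r+L^{2r-3/2}),$$
which is at most $\lambda_2$ for large $n$.

Write $\Psi_0=f_{\beta_0}$ with $\beta_0$ of total variation at most $2M$, and put $D=\Psi_n-\Psi_0$. Comparing (3) at $\beta_n$ and $\beta_0$ gives
$$\begin{aligned}\tfrac12P_nD^2+\lambda_2\|\beta_n\|_{\rm out}&\le P_ngD+P_nRD+2M\lambda_2\\&\le P_ng^2+\tfrac14P_nD^2+\lambda_2\|\beta_n\|_{\rm out}+4M\lambda_2.\end{aligned}$$
Rearranging proves the claim. ∎

## S5. Proof of Theorem 4.5: The optimal rule

Here (16) holds with $z=0$, so the estimator is linear in $\hat Z^\theta$. Fix $h\in[1/n,2]$ and consider all pairs with $|\theta-\theta'|\le h$. Assumption 4(a) gives $\operatorname{Var}(\varepsilon^\theta-\varepsilon^{\theta'}\mid V)\lesssim h$. By (E1),
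$$\|P_n\psi(\varepsilon^\theta-\varepsilon^{\theta'})\|_\infty\lesssim\sqrt{hL/n}+2^{\ell/2}L/n.$$
By Assumption 4(b), the last step in the proof of Lemma B.1 gives
$$\|P_n\psi(e^\theta-e^{\theta'})\|_\infty\lesssim h2^{-\ell(s+1/2)}.$$
Combine these bounds with (2), (9), (10), and (12) applied to the difference of the curves. For all $v$,
$$|(\Psi_n-\Psi_0)(\theta,v)-(\Psi_n-\Psi_0)(\theta',v)|\lesssim L^{r-1}\Big\{h2^{-s\ell}+\sqrt{h2^\ell L/n}+2^\ell a_n^2\Big\}.\tag{19}$$
A union bound over dyadic $h$ makes (19) simultaneous in $h\in[1/n,2]$.

Now let $h=|\theta_n(v)-\theta_0(v)|$. If $h<1/n$, there is nothing to prove. Otherwise, Assumption 4(c) and the definition of $\theta_n(v)$ show that $\gamma h^2$ is at most the left side of (19) for this pair. One of the three terms on the right is then at least $ch^2$. Solving for $h$ in each case proves the theorem. ∎

## S6. Proof of Theorem 4.6: The counterexamples

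### S6.1 Part (a)

Let $(V^*,Y^*)$ be the observation with the smallest second coordinate, and let $z$ be the next smallest second coordinate. With probability $\frac12\cdot\frac38$, we have $V_1^*\ge1/2$ and $Y^*\le V_1^*-1/4$. Suppose that this event occurs and that $\|f_n-f_0\|_\infty<1/4$. Then $f_n(V^*)>Y^*$.

Let $\beta_1$ be the measure that $f_n$ places on the main-effect functions $I(v_1\ge t)$. We have
$$\beta_1((0,V_1^*])=f_n(V_1^*,0,\dots,0)-f_n(0)>V_1^*-1/2\ge0.$$
Thus the positive part of $\beta_1$ charges $(0,V_1^*]$. Move a small fraction of this positive part from $I(v_1\ge t)$ to $I(v_1\ge t)I(v_2\ge z)$.

The variation norm does not increase. The fitted value at $V^*$ decreases slightly, and all other fitted values are unchanged. The squared error therefore strictly decreases, a contradiction. ∎

### S6.2 Part (b)

We first prescribe the residual and then construct a density that makes it orthogonal to $\mathcal S_\ell$. The construction is in the spirit of the examples of Meyers (1963) for elliptic equations with rough coefficients.

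**The residual.** Write $v=(x,y)$ and regard $x$ as uniform on $[0,1)$. Put $T=\lfloor(\ell-1)/10\rfloor$. Define
$$J_0=[0,1),\qquad J_t=[\tfrac12,\tfrac12+2^{-10t})\quad(1\le t\le T),\qquad J_{T+1}=\emptyset.$$
For $0\le t\le T$, let $R_t=\pm1$ encode binary digit $\ell-10t$ of $x$. Let $U=2\operatorname{frac}(2^\ell x)-1$. These variables are independent, and $U$ is uniform on $[-1,1]$. Put
$$\alpha_t=\tfrac14(5/4)^t,\qquad X_t=U+\sum_{i=0}^t\alpha_iR_i.$$
Define $e(x,y)=2^{-\ell-1}X_t(x)$ for $y\in J_t\setminus J_{t+1}$. The functions $x-2^{-\ell-1}U$ and $R_t(x)I(y\in J_t)$ lie in $\mathcal S_\ell$. Hence $f_0-e\in\mathcal S_\ell$.

The variable $X_t-\alpha_tR_t$ is symmetric and independent of $\mathcal G_t=\sigma(R_t,\dots,R_T)$. It is at least $1.4\alpha_t$ with probability at least $1/8$. For $t\ge2$, this holds because $\alpha_{t-1}+\alpha_{t-2}=1.44\alpha_t$ and the remaining sum is symmetric. For $t=0,1$, it follows directly from the law of $U$. Also $|X_t|\le9\alpha_t$. The conditional means of the positive and negative parts therefore satisfy
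$$A_t^\pm:=E(X_t^\pm\mid\mathcal G_t)\in[\alpha_t/20,\,9\alpha_t].\tag{20}$$

**The density.** Let $w_t$ be the length of $J_t\setminus J_{t+1}$. By downward induction on $t$, we construct weights $p_t\in[1/480,1]$, depending only on $(U,R_0,\dots,R_T)$, such that
$$F_t:=\sum_{i=t}^Tw_ip_iX_i\quad\text{satisfies}\quad E(F_t\mid\mathcal G_t)=0.\tag{21}$$
Start with $F_{T+1}=0$ and trivial $\mathcal G_{T+1}$. Given the weights with index above $t$,
$$|F_{t+1}|\le9\alpha_t2^{-10t}\sum_{i\ge1}(5/4096)^i\le w_t\alpha_t/80.$$
Put $D_t=-E(F_{t+1}\mid\mathcal G_t)/w_t$, so that $|D_t|\le\alpha_t/80$. Set
$$p_t=\frac{\alpha_t/40+D_t/2}{A_t^+}\ \text{ on }\{X_t>0\},\qquad p_t=\frac{\alpha_t/40-D_t/2}{A_t^-}\ \text{ on }\{X_t\le0\}.$$
By (20), $p_t\in[1/480,1]$. Moreover, $E(p_tX_t\mid\mathcal G_t)=D_t$, which gives (21). Let $p(x,y)$ be proportional to $p_t(x)$ for $y\in J_t\setminus J_{t+1}$. After normalization, $p$ takes values in $[1/480,480]$.

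**Orthogonality.** The space $\mathcal S_\ell$ is spanned by the indicators of dyadic rectangles $I\times J$ of area $2^{-\ell}$. Given such a rectangle, let $t$ be the largest index with $J\subset J_t$.

If $J=J_t$, then $\int_Jpe\,dy$ is a multiple of $F_t$. The indicator of $I$ depends only on $\mathcal G_t$ and on digits independent of $(U,R_0,\dots,R_T)$. By (21), $\int_{I\times J}pe=0$.

If $J\ne J_t$, then $J$ either contains $J_{t+1}$ or is disjoint from it. Hence $\int_Jpe\,dy$ is a linear combination of $F_t$ and $F_{t+1}$. Both have conditional mean zero given $\mathcal G_{t+1}$. Since $I$ now has level below $\ell-10t$, its indicator depends only on $\mathcal G_{t+1}$ and on independent digits. Again the integral is zero.

It follows that $f_0-\Pi_pf_0=e$. By symmetry, $|X_T|\ge\alpha_T$ with probability at least $1/2$. On that event,
$$|e(x,1/2)|\ge2^{-\ell-3}(5/4)^T\ge c\,2^{-0.97\ell},$$
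because $\log_2(5/4)>0.3$. ∎
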